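\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\SN}{SN}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pur}{\mathcal{P}}
\newcommand{\Ps}{P_{\mathrm{sym}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pr}[1]{|#1\rangle\!\langle #1|}

\begin{document}

\title{Short proofs of Schmidt rank constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why must a large family of mutually unbiased bases contain entangled vectors? Cariello answered with an upper bound on the total purity of the reduced states of such a family. We prove his theorem, for complex and real spaces at once, by expanding one square and applying Parseval's identity. We then give short proofs of the two other theorems of his paper, in stronger forms. Adding $\epsilon$ times an antisymmetric state $\gamma$ to the symmetric projection gives a PPT matrix with half the Schmidt number of $\gamma$ for all $0<\epsilon\le 1$. Finally, a state of $\M_3\otimes\M_n$ that equals its left partial transpose is separable whenever its operator Schmidt rank is at most $5$.
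\end{abstract}

\maketitle

\section{Introduction}

A bound on the Schmidt rank limits what a family of vectors can do. Cariello \cite{Car} established three results of this kind. The main one, which is our principal subject, concerns mutually unbiased bases.

Orthonormal bases $\{\Psi_{j1},\ldots,\Psi_{jd}\}$, $1\le j\le t$, of a Hilbert space of dimension $d$ are \emph{mutually unbiased} when any two vectors from different bases have squared overlap $1/d$. The question is the following.
\begin{quote}
How little entanglement can $t$ mutually unbiased bases of $\C^m\otimes\C^n$, or of $\R^m\otimes\R^n$, contain?
\end{quote}
Writing $\Pur(w)$ for the purity of a reduced state of $w$, the main theorem of \cite{Car} reads
\begin{equation}\label{eqmain}
\sum_{j=1}^t\sum_{i=1}^{mn}\Pur(\Psi_{ji})\le
\begin{cases}
(m^2+t-1)\,n&\text{in }\C^m\otimes\C^n,\\[3pt]
\left(\frac{m(m+1)}{2}+t-1\right)n&\text{in }\R^m\otimes\R^n.
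\end{cases}
\end{equation}
It extends the conservation law of Wie\'sniak, Paterek and Zeilinger \cite{WPZ} to incomplete families, and it settles a conjecture of McNulty, Pammer and Weigert on product bases \cite{MPW}. See the review \cite{MW} for its context.

The only earlier proof of \eqref{eqmain} that we know is the original one. It attaches to each basis a projection on the fourfold product $\C^m\otimes\C^n\otimes\C^m\otimes\C^n$ and imports from \cite{CarIEEE} a formula for the products of these projections. This yields an operator inequality, to which a positive functional is applied. Five evaluations of that functional are needed, and the real case requires a further compression to the symmetric subspace.

Our proof (theorem \ref{thmmain}) has none of these steps. We test the bases against one traceless observable of the first factor at a time. Its expectations sum to zero along each basis, so all terms involving two different bases drop out of the square \eqref{eqsquare}. Each such observable then contributes at most $n$ to the total purity, and it remains to count the observables. The field matters only in this count.

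The ingredients have a history. Both proofs ultimately rest on the classical orthogonality of traceless matrices that are diagonal in unbiased bases \cite{WF}. The estimate that \eqref{eqsquare} gives for one observable is the traceless form of an inequality of Wu, Yu and M\o lmer \cite[Theorem 1]{WYM}. They derived it from a Fourier basis of a doubled space, extending an identity of Larsen and Ivanovi\'c \cite{Larsen,Ivanovic}. Sz\'ant\'o \cite[Theorem 3]{Szanto} treated bases whose projections span a space containing all local observables, using the traces of products of conditional expectations studied by Weiner \cite{Weiner}. His computation corresponds to the equality case of the complex bound. What we add is the direct route to \eqref{eqmain}, which assumes none of these results.

The second result of \cite{Car} concerns the matrices $\Ps+\epsilon\gamma$, where $\Ps$ projects onto the symmetric subspace of $\C^k\otimes\C^k$ and $\gamma$ is a state on the antisymmetric subspace. Such mixtures go back to Sindici and Piani \cite{SP}. Cariello proved that their Schmidt number is half that of $\gamma$ for $0<\epsilon\le\frac16$. He reached $\frac{k+1}{6k}$ when $\C^k$ has a SIC-POVM, and $1$ when $\gamma$ has Schmidt number above $2$. One explicit decomposition gives $0<\epsilon\le1$ in all cases (theorem \ref{thmppt}).

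The third result says that a state of $\M_3\otimes\M_n$ equal to its left partial transpose is separable if its operator Schmidt rank is at most $3$. The proof in \cite{Car} reduces it to separability theorems for $\M_2\otimes\M_n$, as does the recent quantitative version of Vantalon and Macris \cite{VM}, who use unitary dilations. We obtain it from the spectral theorem, with $5$ in place of $3$ (theorem \ref{thmsep}).

Section 2 contains the whole proof of the main theorem and its corollaries. Sections 3 and 4 treat the second and third results. The three sections are logically independent.

\section{Purity in mutually unbiased bases}

Throughout, $\M_k$ is the space of complex $k\times k$ matrices and $\K$ is $\C$ or $\R$.

\begin{definition}
Let $w=\sum_{p,q}W_{pq}\,e_p\otimes e_q\in\K^m\otimes\K^n$. Its \emph{Schmidt rank} $\SR(w)$ is the rank of $W$. If $w$ is a unit vector, its \emph{reduced state} on the first factor is $\rho_w=WW^*$, and we put $\Pur(w)=\Tr(\rho_w^2)$.
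\end{definition}

\begin{remark}
The matrix $\rho_w$ is self-adjoint, has entries in $\K$ and trace $1$, and satisfies $\langle w|H\otimes I|w\rangle=\Tr(H\rho_w)$ for $H\in\M_m$. The reduced state on the second factor, used in \cite{Car}, is the transpose of $W^*W$ and has the same purity.
\end{remark}

Let $V$ be the real space of self-adjoint $m\times m$ matrices over $\K$, with inner product $\Tr(XY)$. Its dimension is $D=m^2$ for $\K=\C$ and $D=m(m+1)/2$ for $\K=\R$. The following statement is therefore exactly \eqref{eqmain}.

\begin{theorem}\label{thmmain}
Any $t$ mutually unbiased bases $\{\Psi_{j1},\ldots,\Psi_{j(mn)}\}$ of $\K^m\otimes\K^n$ satisfy
\[
\sum_{j=1}^t\sum_{i=1}^{mn}\Pur(\Psi_{ji})\le(D+t-1)\,n.
\]
\end{theorem}

\begin{proof}
Let $P_{ji}=\pr{\Psi_{ji}}$ and let $\rho_{ji}\in V$ be the reduced state of $\Psi_{ji}$. Take $H\in V$ with $\Tr H=0$ and $\Tr H^2=1$, and consider the real numbers
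\[
c_{ji}=\Tr(H\rho_{ji})=\Tr\big((H\otimes I)P_{ji}\big).
\]
The trace $\Tr(P_{ji}P_{j'i'})$ is $\delta_{ii'}$ for $j=j'$ and $\frac1{mn}$ for $j\ne j'$. Hence
\begin{equation}\label{eqsquare}
\begin{split}
0&\le\Tr\Big[\Big(H\otimes I-\sum_{j,i}c_{ji}P_{ji}\Big)^2\Big]\\
&=n-2\sum_{j,i}c_{ji}^2+\sum_{j,i}c_{ji}^2
+\frac1{mn}\sum_{j\ne j'}\Big(\sum_ic_{ji}\Big)\Big(\sum_{i'}c_{j'i'}\Big).
\end{split}
\end{equation}
The last term vanishes, because $\sum_ic_{ji}=\Tr(H\otimes I)=0$. So $\sum_{j,i}(\Tr H\rho_{ji})^2\le n$.

Now complete $I/\sqrt m$ to an orthonormal basis of $V$ by $H_1,\ldots,H_{D-1}$. These matrices are orthogonal to $I$, hence traceless, so the estimate applies to each of them. By Parseval's identity,
\[
\sum_{j,i}\Tr(\rho_{ji}^2)=\sum_{j,i}\Big(\frac1m+\sum_{a=1}^{D-1}(\Tr H_a\rho_{ji})^2\Big)\le tn+(D-1)n.\qedhere
\]
\end{proof}

\begin{remark}
The matrix squared in \eqref{eqsquare} is orthogonal to every $P_{ji}$, again because $\sum_ic_{ji}=0$ for all $j$. Thus equality holds in theorem \ref{thmmain} exactly when the real span of the $P_{ji}$ contains $V\otimes I$. For $\K=\C$ and $t=mn+1$ this span contains all Hermitian matrices \cite{WF}, and the total purity is $mn(m+n)$, as found in \cite{WPZ}.
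\end{remark}

The two consequences drawn in \cite{Car} follow as they do there.

\begin{corollary}\label{corrank}
Let $k<m$. If all vectors of $t$ mutually unbiased bases of $\K^m\otimes\K^n$ have Schmidt rank at most $k$, then
\[
t\le\frac{k(m^2-1)}{m-k}\quad\text{for }\K=\C,\qquad
t\le\frac{k\,(m(m+1)-2)}{2(m-k)}\quad\text{for }\K=\R.
\]
\end{corollary}

\begin{proof}
Each $\rho_{ji}$ has at most $k$ nonzero eigenvalues, with sum $1$, so $\Tr(\rho_{ji}^2)\ge1/k$. Theorem \ref{thmmain} gives $tm/k\le D+t-1$, that is, $t\le k(D-1)/(m-k)$.
\end{proof}

\begin{corollary}
If $d_1,\ldots,d_r\ge2$, then $\C^{d_1}\otimes\cdots\otimes\C^{d_r}$ has at most $1+\min_jd_j$ mutually unbiased product bases.
\end{corollary}

\begin{proof}
Split off a factor of least dimension $m$ and take $k=1$ in corollary \ref{corrank}.
\end{proof}

When every $d_j$ is a prime power, each $\C^{d_j}$ has $d_j+1$ mutually unbiased bases \cite{WF}, and tensor products of these attain the bound.

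\section{PPT mixtures with the symmetric projection}

In this section we keep Cariello's averaging over signs. His two separability lemmas, which use complete sets of unbiased bases and SIC-POVMs, are replaced by lemma \ref{lemphase}. The averaging over phases in its proof is a standard device for diagonal symmetric states; see for instance \cite{Yu}.

\begin{definition}
The \emph{Schmidt number} $\SN(A)$ of a positive semidefinite $A\in\M_k\otimes\M_n$ is the least $r$ such that $A$ is a sum of matrices $\pr{w}$ with $\SR(w)\le r$. We call $A$ \emph{separable} if $\SN(A)\le1$, a \emph{state} if $\Tr A=1$, and \emph{PPT} if its partial transpose $A^\Gamma$ is positive semidefinite.
\end{definition}

\begin{lemma}\label{lemphase}
Let $e_1,e_2\in\C^k$ be orthonormal and $s=e_1\otimes e_2+e_2\otimes e_1$. Then $\Ps$ and $\Ps-\frac12\pr{s}$ are separable.
\end{lemma}

\begin{proof}
Extend to an orthonormal basis $e_1,\ldots,e_k$. Put $G_j=\pr{e_j\otimes e_j}$ and $s_{jl}=e_j\otimes e_l+e_l\otimes e_j$, so that $\Ps=\sum_jG_j+\frac12\sum_{j<l}\pr{s_{jl}}$.

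Given $p_1,\ldots,p_k\ge0$, let $x=\sum_j\sqrt{p_j}\,z_je_j$, where the $z_j$ are independent uniform cube roots of unity. The random variables $z_jz_l$, $j\le l$, are orthonormal, so
\[
S(p):=\E\,\pr{x\otimes x}=\sum_jp_j^2\,G_j+\sum_{j<l}p_jp_l\,\pr{s_{jl}}.
\]
This matrix is separable. Comparing coefficients gives $2\Ps=S(1,\ldots,1)+\sum_jG_j$ and
\[
\Ps-\tfrac12\pr{s}=S\big(1,0,\tfrac12,\ldots,\tfrac12\big)+S\big(0,1,\tfrac12,\ldots,\tfrac12\big)+\tfrac12\sum_{j\ge3}G_j.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmppt}
If the range of a state $\gamma\in\M_k\otimes\M_k$ consists of antisymmetric vectors and $0<\epsilon\le1$, then $B=\Ps+\epsilon\gamma$ is PPT and $\SN(B)=\frac12\SN(\gamma)$.
\end{theorem}

\begin{proof}
The lower bound is the argument of \cite{PV,CarIneq}. With $F$ the flip operator, the projection $P_-=\frac12(I-F)$ at most doubles Schmidt ranks, and $P_-BP_-=\epsilon\gamma$. So $\SN(\gamma)\le2\SN(B)$.

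For the other assertions, write $\gamma$ as a mixture of pure states of Schmidt rank at most $\SN(\gamma)$. Their vectors lie in the range of $\gamma$, so they are antisymmetric. Since $\Ps$ is separable, convexity reduces the problem to $\epsilon=1$ and $\gamma=\pr{v}$.

By the normal form of skew-symmetric matrices \cite[Corollary 4.4.19]{HJ},
\[
v=\sum_{i=1}^r\lambda_i(a_i\otimes b_i-b_i\otimes a_i),\qquad\lambda_i>0,\qquad\sum_i2\lambda_i^2=1,
\]
where $a_1,b_1,\ldots,a_r,b_r$ are orthonormal and $2r=\SR(v)$. Let $s_i=a_i\otimes b_i+b_i\otimes a_i$ and $w=v+\sum_i\pm\lambda_is_i$, with independent uniform signs. Every value of $w$ is a sum of $r$ product vectors, and
\[
\Ps+\pr{v}=\E\,\pr{w}+\sum_i2\lambda_i^2\Big(\Ps-\tfrac12\pr{s_i}\Big).
\]
Lemma \ref{lemphase} now gives $\SN(B)\le r$.

Finally, $\Ps^\Gamma=\frac12(I+\pr{\Phi})\ge\frac12I$, where $\Phi=\sum_je_j\otimes e_j$ in the standard basis. The negative eigenvalues of $\pr{v}^\Gamma$ are $-\mu_p\mu_q$, $p<q$, where the $\mu_p$ are the Schmidt coefficients of $v$. As $\mu_p\mu_q\le\frac12(\mu_p^2+\mu_q^2)\le\frac12$, we get $B^\Gamma\ge0$.
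\end{proof}

\begin{remark}
No constant above $1$ works in all dimensions. Take $\gamma=\pr{v}$ with $v=(e_1\otimes e_2-e_2\otimes e_1)/\sqrt2$, and $u=e_1\otimes e_1+e_2\otimes e_2-\frac2{k-2}\sum_{j\ge3}e_j\otimes e_j$. Then $\langle u|B^\Gamma|u\rangle=1+\frac2{k-2}-\epsilon$, which is negative for $\epsilon>1$ and large $k$.
\end{remark}

\section{Separability up to operator Schmidt rank five}

Write $A\in\M_k\otimes\M_n$ in blocks as $A=\sum_{p,q}E_{pq}\otimes A_{pq}$. Its \emph{operator Schmidt rank} is the dimension of the span of the blocks, and invariance under left partial transpose means $A_{pq}=A_{qp}$.

We show that for $k=3$ one further linear relation among the blocks forces separability. Once this relation is normalized, we use the classical unitary argument for positive block Toeplitz matrices, whose separability appears in \cite{GB}.

\begin{theorem}\label{thmsep}
A positive semidefinite $A\in\M_3\otimes\M_n$ that equals its left partial transpose and has operator Schmidt rank at most $5$ is separable.
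\end{theorem}

\begin{proof}
The six blocks $A_{pq}$, $p\le q$, are Hermitian and linearly dependent, hence dependent over $\R$. So $\sum_{p,q}Q_{pq}A_{pq}=0$ for some real symmetric $Q\ne0$. Congruences by $R\otimes I$, with $R$ real and invertible, affect neither the hypotheses nor separability. We may therefore take $Q$ diagonal.

If the nonzero entries of $Q$ have a common sign, some $A_{pp}$ vanishes, since these blocks are positive semidefinite. Otherwise one of the two signs occurs exactly once. In both cases a permutation of the indices gives
\[
A_{33}=a^2A_{11}+b^2A_{22},\qquad a,b\ge0.
\]
The separable cone is closed, so by adding $\eta E_{33}\otimes(A_{11}+A_{22})$ with $\eta\downarrow0$ we may assume $a,b>0$. The congruence with $R=\operatorname{diag}(a,b,1)$ then makes $a=b=1$.

Factor $A_{pq}=X_p^*X_q$, with $X_p$ of size $3n\times n$, and let $Z_\pm=X_1\pm\ii X_2$. From $A_{pq}=A_{qp}$ and $A_{33}=A_{11}+A_{22}$ we get
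\[
Z_-^*Z_-=X_3^*X_3=Z_+^*Z_+,\qquad Z_-^*X_3=X_3^*Z_+.
\]
Thus $(Z_-\ \ X_3)$ and $(X_3\ \ Z_+)$ have the same Gram matrix, so some unitary $U$ satisfies $UZ_-=X_3$ and $UX_3=Z_+$. That is,
\[
X_1=\frac{U+U^*}{2}X_3,\qquad X_2=\frac{U-U^*}{2\ii}X_3.
\]
Let $U=\sum_le^{\ii\theta_l}\Pi_l$ be the spectral decomposition and $u_l=(\cos\theta_l,\sin\theta_l,1)\in\R^3$. Then $X_p=\sum_l(u_l)_p\Pi_lX_3$, and $A=\sum_l\pr{u_l}\otimes X_3^*\Pi_lX_3$ is separable.
\end{proof}

The number $5$ cannot be raised to $6$, where the rank condition is automatic. Indeed, the entangled ``Tiles'' state of $\M_3\otimes\M_3$ \cite{UPB} is proportional to the identity minus five projections onto real product vectors, so it equals its left partial transpose.

As in \cite{Car}, larger systems are handled by the sub-block idea of Huber, Lami, Lancien and M\"uller-Hermes \cite{HLLM}. We include the argument.

\begin{corollary}
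Let $k\ge3$. If a positive semidefinite $A\in\M_k\otimes\M_n$ equals its left partial transpose and has operator Schmidt rank at most $5$, then $\SN(A)\le k-2$.
\end{corollary}

\begin{proof}
On $(\C^3\otimes\C^n)\oplus(\C^{k-3}\otimes\C^n)$, positivity allows us to write
\[
A=\begin{pmatrix}B&BT^*\\TB&TBT^*+S\end{pmatrix},
\]
where $S\ge0$ is the Schur complement. Theorem \ref{thmsep} applies to $B$, so $B=\sum_l\pr{w_l}$ with product vectors $w_l$. Hence $A=\sum_l\pr{w_l\oplus Tw_l}+(0\oplus S)$. Every vector of $\C^{k-3}\otimes\C^n$ has Schmidt rank at most $k-3$, so $\SN(A)\le1+(k-3)$.
\end{proof}

\section*{Summary and Conclusion}

Cariello's purity bound is a count of local observables. The identity contributes $tn$, and one square shows that each of the $D-1$ traceless directions contributes at most $n$. This proves the complex and real bounds together and identifies the case of equality.

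His other two theorems follow from explicit separable decompositions. These improve the constant $\frac16$ to $1$ and the rank $3$ to $5$, and neither new value can be increased uniformly in the dimension.

\end{document}
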